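\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Lattice-Independent Critical Point for Thermal Phase Mixing:\\ Existence and Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical point of two-dimensional lattice $\phi^4$ theory, with the one-loop mass counterterm, converges to the critical point of the continuum theory. The error at lattice spacing $a$ is at most of order $a^2\ln^2a$, and the limit is the same for every finite-range ferromagnetic discretization of the Laplacian. The proof shows that the whole effect of the lattice on the susceptibility is bounded by a mass shift of this order, uniformly in the volume and on both sides of the transition. As an application, we show that the continuum theory has no intermediate phase between finite susceptibility and long-range order. We also express the onset of thermal phase mixing in Ginzburg-Landau models through a single number which depends on neither the lattice nor the renormalization scale.
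\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about field theories beyond perturbation theory comes from simulations on a lattice. The lattice spacing is no part of the physics one wants to describe. Yet thermal noise excites modes all the way down to that scale, and the measured quantities depend on it. The usual remedy is to add counterterms, repeat the measurement at several spacings, and extrapolate. For a phase transition, this involves an exchange of limits. The simulator sends the volume to infinity first and then removes the lattice, while the continuum theory is defined in the opposite order.

Following Parisi \cite{PARISI} and Borrill and Gleiser \cite{BG}, Gagne and Gleiser \cite{GG} applied the counterterm method to phase mixing in a two-dimensional Ginzburg-Landau model. They found numerically that the critical value of the control parameter becomes insensitive to the spacing, and gave an approximate rule for changing the renormalization scale. The same critical point has been studied with growing precision in field theory \cite{CHANG,LW,SL,DT}. Tensor networks give $11.09698(31)$ for the critical ratio of the quartic coupling to the normal-ordered squared mass \cite{VVV}. Most recently, Okuda \cite{OKUDA} obtained $11.09970(5)$ and used Symanzik's effective theory to calculate the leading lattice corrections. However, all these determinations assume that the lattice critical point converges, and the effective theory assumes further that the critical surface responds smoothly to lattice artifacts.

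The rigorous results stop short of this question. The lattice theory converges in a fixed volume \cite{GRS}. The continuum theory has a phase transition \cite{GJS} and a point where its mass gap closes \cite{MR}. At fixed spacing, the transition is sharp \cite{ABF,GPPS}. Recent work on Langevin dynamics \cite{BD,PW} defines the high-temperature phase by requiring the lattice susceptibility to be bounded uniformly in the spacing, and Ref.~\cite{PW}, in three dimensions, explicitly leaves aside whether this threshold is the continuum critical point. To our knowledge, convergence of the critical point has not been proved in two dimensions either, even without a rate.

Here we prove it, with the rate suggested by the effective theory. Near criticality, a small change of the action can change the susceptibility by an arbitrarily large amount, so we do not try to show that the effect of the lattice is small. We show instead that it is smaller than the effect of a small change of the mass. Comparing two derivatives in this way is an idea from percolation theory \cite{AG}. We also rely on duplicate variables \cite{GINIBRE}, Newman's Gaussian inequality \cite{NEWMAN,BFS}, and Gaussian integration by parts \cite{GJ}, which was recently used to control gradients of the field in the proof of rotational invariance \cite{DUCH}. The new ingredients are a ferromagnetic deformation which doubles the lattice spacing, and a bound on local perturbations in terms of the mass perturbation which loses only logarithms.

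In the next section we define the continuum model. In section III we introduce the lattice, state our results, and derive inequalities which hold for the bare theory. In section IV we use them to compare different lattices and to locate the critical point. Section V summarizes the results and lists what remains open.

\section{The Model in the Continuum}

Consider the Ginzburg-Landau model of Ref.~\cite{GG}, with cubic coupling $\alpha$ and quartic coupling $\lambda$. Its two minima are degenerate at the dimensionless temperature $\theta_c=(1-2\alpha^2/9\lambda)^{-1/2}$. After a shift of the field, the potential there is
\begin{equation}
V_0=-\frac{\mu^2}{2}\phi^2+\frac{\lambda}{4}\phi^4,\qquad \mu^2=\frac{\alpha^2\theta_c^2}{9\lambda}.
\label{V0}
\end{equation}
The Langevin equation in continuous time has the equilibrium weight $e^{-H/\theta_c}$, with $H=\int d^2x\,[\frac12(\nabla\phi)^2+V_0]$. This equilibrium is our subject.

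We rescale $\phi$ by $\sqrt{\theta_c}$ and measure lengths in units of $(\lambda\theta_c)^{-1/2}$, which sets the temperature and the quartic coupling to one. On a periodic square of side $L\geq1$, the renormalized theory is the free field of unit mass weighted by
\begin{equation}
\exp\left(-\int d^2x\left[\frac14:\!\phi^4\!:+\frac{r-1}{2}:\!\phi^2\!:\right]\right),
\end{equation}
with normal ordering relative to that free field. The only control parameter is $r$. We relate it to $\alpha$ in section IV\,E.

The susceptibility is
\begin{equation}
\chi_L(r)=L^{-2}\Big\langle\Big(\int d^2x\,\phi\Big)^2\Big\rangle ,
\end{equation}
so that $\chi_L/L^2$ is the mean square of the area-averaged order parameter. We call the system \emph{mixed} if $\chi_L$ stays bounded as $L\to\infty$, and \emph{ordered} if $\liminf\chi_L/L^2>0$. Note that these definitions leave room for a range of $r$ where it is neither.

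\section{Exact Results: Bare Lattice}

\subsection{Description of the Lattice Model}

On a periodic lattice with $N=L/a$ sites per side, we take the weight $e^{-S}$ with
\begin{equation}
S=\sum_x\left[\frac12\phi_x(A\phi)_x+\frac{\nu}{2}\phi_x^2+\frac g4\phi_x^4\right].
\label{action}
\end{equation}
The standard choice is $A=-\Delta$, the nearest-neighbor Laplacian. We allow any $(A\phi)_x=\sum_zJ_z(\phi_x-\phi_{x+z})$ of finite range with $J_z=J_{-z}\geq0$, positive nearest-neighbor couplings, and $\sum_zJ_zz_iz_j=2\delta_{ij}$. If $\hat A(p)$ is its Fourier transform, the tadpole at mass $M$ is
\begin{equation}
I_{a,L}(M)=\frac1{N^2}\sum_p\frac1{\hat A(p)+a^2M^2},
\end{equation}
and the bare couplings are
\begin{equation}
g=a^2,\qquad \nu=a^2\,[\,r-3I_{a,L}(1)\,].
\label{bare}
\end{equation}
We write $\Phi=\sum_x\phi_x$ and $\chi_{a,L}(r)=L^{-2}a^4\langle\Phi^2\rangle$. For $A=-\Delta$, it is known that $\chi_{a,L}(r)\to\chi_L(r)$ as $a\to0$ at fixed $L$ and $r$ \cite{GRS}. Both functions are nonincreasing in $r$, by Griffiths' inequalities.

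We will prove the following three statements.

(i) \emph{There are constants $c_0,C_0>0$, depending only on $J$, with the following property. Let $\Omega=1+|\ln a|+|r|$. If $a^2\Omega\leq c_0$, then for every $L\geq1$ with $L/a$ an integer,}
\begin{equation}
\begin{gathered}
\chi_L(r+\epsilon)\leq\chi_{a,L}(r)\leq\chi_L(r-\epsilon),\\
\epsilon=C_0\,a^2\Omega^2 .
\end{gathered}
\label{main}
\end{equation}

(ii) \emph{There is a finite number $r_c$ such that the continuum theory is mixed for all $r>r_c$ and ordered for all $r<r_c$.}

(iii) \emph{For each $J$ there is a constant $C$ such that, for small $a$, the lattice theory is mixed when $r>r_c+Ca^2\ln^2a$ and ordered when $r<r_c-Ca^2\ln^2a$. In particular, the critical line for $A=-\Delta$ is}
\begin{equation}
\nu_c(g)=-\frac{3g}{4\pi}\ln\frac{32}{g}+r_c\,g+O(g^2\ln^2g).
\label{line}
\end{equation}

Below, $X\lesssim Y$ means $X\leq CY$. The positive constants $c$ and $C$ depend at most on $J$ and may change from line to line.

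\subsection{Results from Correlation Inequalities}

We will need Eq.~(\ref{action}) on an $N_1\times N_2$ torus, with $n=N_1N_2$ sites and $\frac12\leq N_1/N_2\leq2$, and for slightly more general $A$. We assume that $A$ is symmetric, has nonpositive off-diagonal entries, and annihilates constants. We also assume that $A\geq c(-\Delta)$ as a quadratic form, and that the symmetries of $A$ make all sites equivalent.

Let $m_0$ be smaller than a suitable constant, and suppose that
\begin{equation}
|\nu|\leq m_0^2,\quad K\equiv\frac{m_0^2}{g}\geq\ln\frac1{m_0},\quad m_0N_i\geq1 .
\label{window}
\end{equation}
The propagator $G_m=(A+m^2)^{-1}$ has nonnegative entries, and its rows sum to $m^{-2}$. For $m\geq m_0$, comparison with $-\Delta$ gives $G_m(x,x)\lesssim\ln(1/m_0)\leq K$.

The response of $\langle\Phi^2\rangle$ to a perturbation $P$ of the action is governed by the covariance
\begin{equation}
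[P]\equiv\langle P\,\Phi^2\rangle-\langle P\rangle\langle\Phi^2\rangle .
\end{equation}
We set $u(x,y)=[\phi_x\phi_y]$ and $u_0=u(x,x)$, so that
\begin{equation}
\partial_\nu\langle\Phi^2\rangle=-\tfrac12\,n\,u_0 .
\label{dnu}
\end{equation}
For a polynomial $P$, let $\|P\|$ be the number obtained by replacing each coefficient by its absolute value and each field by $\sqrt K$. This norm is submultiplicative. We claim that if $P$ is even, has degree at most eight, and involves only the sites of a set $Y$, then
\begin{equation}
\big|[P]\big|\lesssim\frac{\|P\|}{K}\sum_{x,y\in Y}u(x,y).
\label{poly}
\end{equation}

To prove this, take two independent copies $\phi,\phi'$ and write $\phi=(t+q)/\sqrt2$ and $\phi'=(t-q)/\sqrt2$. With $T=\sum t_x$ and $Q=\sum q_x$ we have $\Phi^2-\Phi'^2=2TQ$, and hence
\begin{equation}
[P]=\big\langle\,(P(\phi)-P(\phi'))\,TQ\,\big\rangle .
\label{dup}
\end{equation}
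The quartic part of the doubled action is $\frac g8\sum(t^4+6t^2q^2+q^4)$. At fixed $q$, the field $t$ is therefore a ferromagnet of the form (\ref{action}), with coupling $g/2$ and squared masses $\nu+\frac32gq_x^2$. We denote its averages, which depend only on the $|q_x|$, by $\langle\cdot\rangle_q$.

By Griffiths' second inequality and the Schwarz inequality,
\begin{equation}
\langle t_xt_y\rangle_q\leq\langle t_xt_y\rangle_0\leq\zeta\equiv\langle t_x^2\rangle_0 .
\end{equation}
Integration by parts gives
\begin{multline}
\zeta=G_{m_0}(x,x)+\sum_yG_{m_0}(x,y)\\
\times\Big\{(m_0^2-\nu)\langle t_xt_y\rangle_0-\frac g2\langle t_xt_y^3\rangle_0\Big\}.
\end{multline}
Since $\langle t_xt_y^3\rangle_0\geq\zeta\langle t_xt_y\rangle_0$, the braces are nonpositive when $\zeta\geq4K$. Thus $\zeta\leq\max\{4K,G_{m_0}(x,x)\}\lesssim K$.

Now let $P=\phi_{x_1}\cdots\phi_{x_{2k}}$. The right side of Eq.~(\ref{dup}) is a sum, with positive coefficients, of terms $\langle t^ET\,q^FQ\rangle$. Here $t^E=\prod_{i\in E}t_{x_i}$, and $E$ and $F$ split the $2k$ indices into two sets of odd size. The Gaussian inequality states that an even correlation function of a $\phi^4$ ferromagnet in zero field is at most the sum over pairings of products of its two-point functions \cite{NEWMAN,BFS}. It gives
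\begin{equation}
0\leq\langle t^ET\rangle_q\lesssim K^{(|E|-1)/2}\sum_{i\in E}\langle t_{x_i}T\rangle_q .
\label{newman}
\end{equation}
Given all the $|q_x|$, the signs of $q$ form an Ising ferromagnet, so the conditional mean of $q^FQ$ is nonnegative. We may therefore multiply Eq.~(\ref{newman}) by $q^FQ$ and average over $q$. Repeating the step with $t$ and $q$ exchanged, we obtain
\begin{equation}
0\leq\langle t^ETq^FQ\rangle\lesssim K^{k-1}\sum_{i\in E,\,j\in F}\langle t_{x_i}Tq_{x_j}Q\rangle .
\end{equation}
Finally, $u(x,y)=\langle(t_xq_y+t_yq_x)TQ\rangle$ is a sum of two nonnegative terms, so it bounds each of them. This proves Eq.~(\ref{poly}) for monomials, and the general case follows by linearity.

A first consequence comes from the Schwinger-Dyson equation
\begin{equation}
\sum_z(A+\nu)_{yz}\,u(x,z)+g\,[\phi_x\phi_y^3]=2\langle\phi_x\Phi\rangle\geq0 .
\end{equation}
Define the symmetric, nonnegative function
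\begin{equation}
w(x,y)=u(x,y)+u_0 .
\end{equation}
By Eq.~(\ref{poly}), $g[\phi_x\phi_y^3]\lesssim m_0^2\,w(x,y)$. Hence, in each of its arguments,
\begin{equation}
(A+m_1^2)\,w\geq0,\qquad m_1=C_1m_0 ,
\label{super}
\end{equation}
for some constant $C_1\geq1$. Note that none of these inequalities depends on the phase of the system.

\section{Approaching the Continuum at the Critical Point}

\subsection{Deforming One Lattice into Another}

A rectangular lattice with spacings $a_1,a_2$ has $A=\gamma^{-1}\nabla_1^\dagger\nabla_1+\gamma\nabla_2^\dagger\nabla_2$, where $\gamma=a_1/a_2$ and $\nabla_i$ is the forward difference. We need only $\gamma=1$ and $\gamma=\frac12$, with $N_1$ even.

To double $a_1$, multiply the strength of the bond from $x$ to $x+e_1$ by
\begin{equation}
\frac1{1-s\,\sigma_x},\qquad\sigma_x=(-1)^{x_1},\quad 0\leq s<1 .
\end{equation}
The resistance of two consecutive bonds does not depend on $s$. The assumptions on $A$ in section III\,B hold uniformly in $s$, the reflection $x_1\to1-x_1$ exchanging even and odd sites. As $s\to1$, the sites lock in pairs. What remains is the rectangular lattice with $\gamma$, $g$ and $\nu$ doubled, that is, the lattice with spacings $2a_1,a_2$.

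The propagator can be found exactly. Let $\tau$ be the shift by $e_1$, and put
\begin{equation}
\begin{gathered}
\kappa=1-s^2,\qquad \omega=\gamma^2\nabla_2^\dagger\nabla_2+\gamma m^2,\\
h=\tau+\tau^{-1}+s\,\sigma(\tau-\tau^{-1}).
\end{gathered}
\end{equation}
Then $\kappa\gamma(A+m^2)=2+\kappa\omega-h$. Since $\tau\sigma=-\sigma\tau$, we have $h^2=4-\kappa(2-\tau^2-\tau^{-2})$. It follows that
\begin{equation}
\begin{gathered}
G_m=\gamma\,(2+\kappa\omega+h)\,R,\\
R^{-1}=2-\tau^2-\tau^{-2}+4\omega+\kappa\omega^2 .
\end{gathered}
\label{prop}
\end{equation}
This is smooth in $s$ up to and including $s=1$, where it is the propagator of the coarser lattice.

For $m_0\leq m\leq1$, call an operator \emph{regular} if its kernel is bounded, uniformly in $s$, by a constant times
\begin{equation}
k_m(x-y)=\frac{e^{-cm|x-y|}}{1+|x-y|}.
\end{equation}
We will use only two properties of the deformation.

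(a) The operators $mG_m$ and $\nabla_iG_m$ are regular.

(b) The derivative $\partial_sG_m$ is the symmetric part of $mB_0+\sum_i\nabla_i^\dagger B_i$, with $B_0$, $B_1$ and $B_2$ regular.

To check them, work first on the infinite lattice. Let $d(p)$ be $m$ plus the distance from $p$ to the set $\pi\mathbb Z\times2\pi\mathbb Z$. Suppose that a translation-invariant operator has a Fourier transform which is analytic and $O(1/d)$ in the complex ball of radius $c\,d(p)$ about each real $p$. Then it is regular. Indeed, for a separation $y\neq0$, shifting the contour by an imaginary vector of length $cm/2$ produces the exponential factor. On the new contour the $j$th derivatives are $O(d^{-1-j})$, by Cauchy's estimate. We split the integral smoothly at distance $1/|y|$ from the set above. The inner part is $O(1/|y|)$, and so is the outer part after two integrations by parts. Summing over periodic images preserves the bound, with a smaller $c$, because $mN_i\geq1$.

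The transform of $R^{-1}$ is $4\sin^2p_1+4\omega+\kappa\omega^2$. For real $p$ it is at least $c\,d^2$, and its gradient is $O(d)$, so its modulus is at least $c\,d^2$ throughout small enough balls. In these balls $m$, $\sin p_1$ and $e^{ip_2}-1$ are $O(d)$, and $\omega=O(d^2)$. Hence $R$ and $\omega R^2$ become regular when multiplied by any of $m$, $\nabla_2$, $\tau-\tau^{-1}$ or $\omega$. Further factors of $\sigma$ or of shifts preserve regularity.

Property (a) now follows from Eq.~(\ref{prop}) and the identity $\nabla_1(2+\tau+\tau^{-1})=(1+\tau)(\tau-\tau^{-1})$. For (b), we compute
\begin{equation}
\gamma^{-1}\partial_sG_m=Z-2s\,\omega\big\{R-(2+\kappa\omega+h)\,\omega R^2\big\},
\end{equation}
where $Z=\sigma(\tau-\tau^{-1})R$. The operator $Z$ is regular and symmetric, and it anticommutes with $\tau$. It is therefore the symmetric part of $\frac12\nabla_1^\dagger\nabla_1Z$, and we take $B_1=\frac\gamma2\nabla_1Z$. In the second term, the two pieces of the prefactor $\omega$ give $B_2$ and $B_0$.

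To change the discretization at fixed spacing, we use instead $A_s=(1-s)(-\Delta)+sA$, and define $d(p)$ with the set $2\pi\mathbb Z^2$. Since $\hat A_s+m^2\geq c\,d^2$, property (a) follows as before. The derivative $\partial_s\hat A_s$ is a trigonometric polynomial which vanishes to fourth order at $p=0$. Expanding in the variables $e^{-ip_j}-1$, we can write it as $\sum_j(e^{-ip_j}-1)\xi_j(p)$, with trigonometric polynomials $\xi_j=O(d^3)$. Then (b) holds with $B_0=0$ and $B_j=-\xi_jG_m^2$. Everything below applies to both deformations.

\subsection{Bounding the Shift of the Mass}

We first show that Eq.~(\ref{super}) controls averages of $w$ by its value at one point. This is a weak Harnack inequality. We hold one argument of $w$ fixed and omit it.

For $2m_1\leq m\leq1$, let $\Pi=m^2G_m$, a symmetric stochastic matrix. Equation~(\ref{super}) gives $(A+m^2)w\geq\frac12m^2w$, so that $\Pi w\leq2w$ and $\Pi^2w\leq4w$. By (a), the row $\Pi(x,\cdot)$ has weight at least $3/4$ in the ball of radius $C/m$ about $x$. Also by (a), $\sum_z|\Pi(x,z)-\Pi(y,z)|\leq1/4$ when $|x-y|\leq\delta/m$, for a small constant $\delta$. The pointwise minimum of these two rows thus has weight at least $1/2$ on $O(m^{-2})$ sites. By the Schwarz inequality, $\Pi^2(x,y)\geq cm^2$. Therefore
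\begin{equation}
\sum_{|y-x|\leq\rho}w(y)\lesssim\rho^2\,w(x)
\label{ball}
\end{equation}
for all $x$ and $1\leq\rho\leq\rho_0\equiv\delta/2m_1$. In particular, $w$ has comparable values at neighboring sites.

Two balls of radius $\rho_0/4$ with centers within $\rho_0/2$ carry comparable sums of $w$, as we see by averaging Eq.~(\ref{ball}) over the points $x$ of one of them. A ball of radius $\rho>\rho_0$ is covered by $O(\rho^2/\rho_0^2)$ such balls, each joined to the central one by a chain of length $O(\rho/\rho_0)$. So Eq.~(\ref{ball}) holds for all $\rho\geq1$ with an extra factor $e^{Cm_0\rho}$.

From now on we fix $m=\Lambda m_0$, with the constant $\Lambda$ large enough for the decay of $k_m$ to overcome this factor. Summing over the shells $2^{j-1}<|x-y|\leq2^j$ gives
\begin{align}
\sum_yk_m(x-y)\,w(y)&\lesssim w(x)/m,\label{sum1}\\
\sum_yk_m(x-y)^2\,w(y)&\lesssim w(x)\ln(1/m).\label{sum2}
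\end{align}

We can now differentiate along the deformation. Write $G=G_m$. Up to a constant, $S=\frac12\phi\,G^{-1}\phi+U$, where
\begin{equation}
\begin{gathered}
U=\sum_x\Big(\frac g4:\!\phi_x^4\!:+\frac b2:\!\phi_x^2\!:\Big),\\
b=\nu-m^2+3g\,G(x,x),
\end{gathered}
\label{U}
\end{equation}
and normal ordering refers to $G$. We regard $s$ and $b$ as the independent variables. Let $\partial_x=\partial/\partial\phi_x$, $f_x=\partial_xU$ and $f_x'=\partial_x^2U$. Since $|b|\lesssim gK$ and $G(x,x)\lesssim K$,
\begin{equation}
\|f_x\|\lesssim gK^{3/2},\qquad\|f_x'\|\lesssim gK .
\end{equation}

The $s$-derivative of a Gaussian average is obtained by inserting $\frac12\sum_{x,y}\partial_sG(x,y)\,\partial_x\partial_y$ \cite{GJ}. We apply this to $\Phi^2e^{-U}$ and to $e^{-U}$. Terms in which a derivative acts on $\Phi^2$ vanish, because the rows of $\partial_sG$ sum to zero. Terms containing $f_x'$ cancel the $s$-dependence of the normal ordering. We are left with the exact formula
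\begin{equation}
\partial_s\langle\Phi^2\rangle=\frac12\sum_{x,y}\partial_sG(x,y)\,W(x,y),
\label{ds}
\end{equation}
where $W(x,y)=[f_xf_y]$. By Eq.~(\ref{poly}),
\begin{equation}
|W(x,y)|\lesssim g^2K^2\,w(x,y).
\label{W}
\end{equation}

To use property (b) we also need the gradient of $W$ in its first argument. Let $x'=x+e_i$ and $D(z)=G(x',z)-G(x,z)$, and put
\begin{equation}
P=g:\!(\phi_x^2+\phi_x\phi_{x'}+\phi_{x'}^2)\!:+\,b ,
\end{equation}
so that $\|P\|\lesssim gK$. Expanding both sides shows that
\begin{equation}
f_{x'}-f_x=(\phi_{x'}-\phi_x)P-\sum_zD(z)\,\partial_zP .
\label{wick}
\end{equation}
For any polynomial $X$, integration by parts gives
\begin{equation}
\langle(\phi_{x'}-\phi_x)X\rangle=\sum_zD(z)\langle\partial_zX-f_zX\rangle .
\end{equation}
We take $X=Pf_y\Phi^2$ and $X=Pf_y$. The derivatives of $P$ cancel the last term of Eq.~(\ref{wick}), and those of $\Phi^2$ drop out because $\sum_zD(z)=0$. Thus
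\begin{equation}
\nabla_iW(x,y)=D(y)\,[Pf_y']-\sum_zD(z)\,[Pf_yf_z].
\end{equation}
By Eq.~(\ref{poly}) and the comparability of $w$ at $x$ and $x'$,
\begin{equation}
\begin{aligned}
\big|[Pf_y']\big|&\lesssim g^2K\,w(x,y),\\
\big|[Pf_yf_z]\big|&\lesssim g^3K^3\{w(x,y)+w(x,z)+w(y,z)\}.
\end{aligned}
\end{equation}
Property (a) gives $|D(z)|\lesssim k_m(x-z)$. We sum over $z$ using Eq.~(\ref{sum1}), $\sum_zk_m(z)\lesssim1/m$, and $w(x,x)=2u_0\leq2w(x,y)$. The result is
\begin{equation}
|\nabla_iW(x,y)|\lesssim\Big\{g^2Kk_m(x-y)+\frac{g^3K^3}{m}\Big\}w(x,y).
\label{gradW}
\end{equation}

Since $W$ is symmetric, property (b) turns the sum in Eq.~(\ref{ds}) into $\sum_{x,y}(mB_0W+\sum_iB_i\nabla_iW)$. We insert Eqs.~(\ref{W}) and (\ref{gradW}), and sum over $y$ with Eqs.~(\ref{sum1}) and (\ref{sum2}):
\begin{equation}
|\partial_s\langle\Phi^2\rangle|\lesssim nu_0\Big\{g^2K^2+g^2K\ln\frac1m+\frac{g^3K^3}{m^2}\Big\}.
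\end{equation}
Each term in braces is at most $m_0^4$, by Eq.~(\ref{window}). Comparing with Eq.~(\ref{dnu}), we arrive at
\begin{equation}
|\partial_s\langle\Phi^2\rangle|\leq-C_2\,m_0^4\;\partial_b\langle\Phi^2\rangle .
\label{key}
\end{equation}
Hence $\langle\Phi^2\rangle$ is monotone along the two lines $b(s)=b\pm\delta b\,(1-s)$, where $\delta b=C_2m_0^4$. It is continuous at $s=1$, because $G$ is continuous there and $U$ is bounded below. Provided Eq.~(\ref{window}) holds along both lines,
\begin{equation}
\langle\Phi^2\rangle_{s=0,\,b+\delta b}\leq\langle\Phi^2\rangle_{s=1,\,b}\leq\langle\Phi^2\rangle_{s=0,\,b-\delta b}.
\label{step}
\end{equation}

\subsection{Removing the Lattice}

We pass from spacing $a/2$ to spacing $a$ by doubling one direction, with $\gamma=1$, and then the other, with $\gamma=\frac12$. If $v$ is the area of a cell at the start of either step, we choose
\begin{equation}
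g=v,\qquad m_0^2=v\,C_3\Omega,\qquad M^2=\Lambda^2C_3\Omega ,
\end{equation}
so that $m^2=vM^2$. The quantity $\tilde r=(b+m^2)/v$ is the squared mass renormalized at the physical scale $M$. It has the same value at the end of the first step and the start of the second. In each step, Eq.~(\ref{step}) shifts it by $\delta b/v=O(a^2\Omega^2)$. On the two square lattices,
\begin{equation}
r=\tilde r+3\{I(1)-I(M)\}.
\label{convert}
\end{equation}

Let us verify Eq.~(\ref{window}). Every tadpole involved, including $G(x,x)$ during the deformations, has physical mass at least one. It therefore lies between $0$ and $C(1+|\ln a|)$, with $C$ independent of $C_3$. It follows that $|\nu|/v\leq C\Omega+O(a^2\Omega^2)$, where only the second term depends on $C_3$. We take $C_3$ large and then $c_0$ small. This makes $m_0$ small and $|\nu|\leq m_0^2$. It also gives $K=C_3\Omega\geq\ln(1/m_0)$ and $m_0N_i\geq\frac12L\sqrt{C_3\Omega}\geq1$.

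It remains to compare the braces in Eq.~(\ref{convert}) on the two lattices. In terms of physical momenta and $E(p)=a^{-2}\hat A(ap)$,
\begin{equation}
I(1)-I(M)=\frac1{L^2}\sum_p\frac{M^2-1}{(E+1)(E+M^2)}.
\end{equation}
In the Brillouin zone, $E\geq cp^2$ and $|E-p^2|\lesssim a^2p^4$. Replacing $E$ by $p^2$ thus changes each term by $O(a^2M^2/(p^2+M^2))$. Adding the momenta outside the zone changes the whole expression by $O(a^2M^2)$. It therefore differs from its continuum value by $O(a^2M^2|\ln a|)=O(a^2\Omega^2)$.

For $A=-\Delta$ we have shown that
\begin{equation}
\chi_{a/2,L}(r+\epsilon')\leq\chi_{a,L}(r)\leq\chi_{a/2,L}(r-\epsilon'),
\end{equation}
with $\epsilon'=Ca^2\Omega^2$. We now iterate. As long as the accumulated shift of $r$ is less than $\Omega$, the value of $\Omega$ at the $j$th step is at most $2\Omega+j$. The total shift is then at most
\begin{equation}
C\sum_{j\geq0}4^{-j}a^2(2\Omega+j)^2\lesssim a^2\Omega^2 ,
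\end{equation}
which is indeed less than $\Omega$ for small $c_0$. Letting $j\to\infty$ at fixed $L$ gives Eq.~(\ref{main}). For any other $J$, we first apply the second deformation of section IV\,A, with $v=a^2$, which costs one more shift of the same order. This proves (i).

\subsection{Extracting the Critical Value of the Control Parameter}

Let $r_c$ be the infimum of the values of $r$ at which the continuum theory is mixed. To study it, we use Eq.~(\ref{main}) with $A=-\Delta$.

We first check that $r_c$ is finite. For $\nu>0$, Griffiths' inequalities bound $\chi_{a,L}$ by its Gaussian value $a^2/\nu$. Taking $a$ small and $r=C|\ln a|$ gives $r_c<\infty$.

In the other direction, take $r=-c_0/2a^2$, so that $\nu\leq-c_0/2$. At $\nu=-c_0/2$, the substitution $\phi=\psi/\sqrt g$ turns the action, up to a constant, into $g^{-1}\sum[\frac12(\nabla\psi)^2+\frac14(\psi^2-c_0/2)^2]$. This is a fixed double-well model at temperature $g$. For small $g$ it has long-range order on tori of even side, by the standard Peierls argument with chessboard estimates \cite{FL}. Hence $\chi_L(r-\epsilon)$ is unbounded, and $r_c>-\infty$.

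Next we recall what is known at fixed spacing. Consider the weight
\begin{equation}
\exp\Big(\beta\sum_{\langle xy\rangle}\phi_x\phi_y-\sum_x\Big\{\frac{4+\nu}2\phi_x^2+\frac g4\phi_x^4\Big\}\Big),
\end{equation}
which is ours at $\beta=1$. It has a critical coupling $0<\beta_c(g,\nu)<\infty$. For $\beta<\beta_c$, the infinite-volume two-point function is summable \cite{ABF}. The Simon-Lieb inequality \cite{BFS} then keeps $N^{-2}\langle\Phi^2\rangle$ bounded on tori. For $\beta>\beta_c$, the average field in a box with free boundaries is bounded away from zero with probability tending to one (Theorem 1.1 of Ref.~\cite{GPPS}). Griffiths' inequalities then give $\liminf N^{-4}\langle\Phi^2\rangle>0$ on tori.

Call the point $(g,\nu)$ hot if $\beta_c>1$ and cold if $\beta_c<1$. Rescaling the field shows that changing $\beta$ from one is the same as dividing $g$ by $\beta^2$ and $4+\nu$ by $\beta$. In the region $4+\nu>0$ this has two consequences. First, the points which are hot or cold are dense. Second, the bounds just quoted hold uniformly in a neighborhood of each such point. To see this, compare with a value of $\beta$ strictly between $1$ and $\beta_c$, and use the fact that $\langle\Phi^2\rangle$ decreases with both $g$ and $\nu$.

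Now fix $r$ and $\eta>0$. At $L=\infty$, Eq.~(\ref{bare}) is a homeomorphism from $(a,r)$ to $(g,\nu)$. We can thus find an arbitrarily small $a$, and an $r'$ within $\eta$ of $r$, whose image is hot or cold. We take $a$ small enough that $\epsilon<\eta$.

For real $L$, put $a_L=L/\lceil L/a\rceil$. As $L\to\infty$, the bare couplings which define $\chi_{a_L,L}(r')$ tend to that hot or cold point. By Eq.~(\ref{main}), the continuum theory is therefore either mixed at $r+2\eta$ or ordered at $r-2\eta$. When $r+2\eta<r_c$, the first alternative is excluded. Since $r$ and $\eta$ are arbitrary, the theory is ordered everywhere below $r_c$. It is mixed above $r_c$ by monotonicity. This proves (ii).

Combining (i) and (ii) for $|r-r_c|\leq1$, and using monotonicity outside this interval, gives the first part of (iii). Equation~(\ref{line}) then follows from Eq.~(\ref{bare}) and the standard expansion of the nearest-neighbor tadpole,
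\begin{equation}
I_{a,\infty}(1)=\frac1{4\pi}\ln\frac{32}{a^2}+O(a^2|\ln a|).
\end{equation}

Note that for every $r>r_c$, Eq.~(\ref{main}) bounds the lattice susceptibility uniformly in small $a$ and large $L$, while for $r<r_c$ no such bound holds. In two dimensions, the threshold defined by uniform lattice bounds \cite{BD} is thus the continuum critical point.

\subsection{Eliminating the Renormalization Scale}

We now return to the units of Eq.~(\ref{V0}). Consider a nearest-neighbor simulation with spacing $\delta x$ and bare potential $\frac12m_B^2\phi^2+\frac14\lambda\phi^4$. It has $g=\lambda\theta_c\,\delta x^2$ and $\nu=m_B^2\,\delta x^2$, so Eq.~(\ref{line}) locates its transition without reference to a renormalization scale.

The counterterm of Ref.~\cite{GG}, at scale $M$, corresponds to
\begin{equation}
m_B^2=-\mu^2+\frac{3\lambda\theta_c}{4\pi}\Big(\ln\frac{M^2\delta x^2}{\pi^2}+2+\frac{2\mu^2}{M^2}\Big).
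\end{equation}
Up to an error $O(g\ln^2g)$, phase mixing therefore sets in when
\begin{equation}
-\frac{\mu^2}{\lambda\theta_c}+\frac3{4\pi}\Big(\ln\frac{32M^2}{\pi^2\lambda\theta_c}+2+\frac{2\mu^2}{M^2}\Big)=r_c .
\label{alphac}
\end{equation}
Two choices of $(\mu,M)$ describe the same theory exactly when they give the same left side. This is the familiar change of normal-ordering mass \cite{CHANG}, and it is the exact form of the approximate rule of Ref.~\cite{GG}.

Our proof does not determine the number $r_c$. In terms of the critical ratio $F_c$ quoted in the introduction,
\begin{equation}
r_c=\frac1{F_c}-\frac3{4\pi}\ln F_c ,
\end{equation}
and the numerical estimate of Ref.~\cite{OKUDA} gives $r_c\simeq-0.4845$. For $\lambda=0.1$, Eqs.~(\ref{V0}) and (\ref{alphac}) then yield $\alpha_c\simeq0.373$ at $M=1$ and $\alpha_c\simeq0.439$ at $M=10$. The values measured in Ref.~\cite{GG}, with a finite box and a finite time step, are $0.365\pm0.005$ and $0.435\pm0.005$.

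\section{Summary and Outlook}

We have proved that a lattice-independent critical point exists for two-dimensional $\phi^4$ theory, that it is the critical point of the continuum theory, and that lattice determinations approach it with an error $O(a^2\ln^2a)$. The same point marks the divergence of the continuum susceptibility and the onset of long-range order. These statements rest on Eq.~(\ref{key}), which bounds the response to a change of lattice by the response to a change of mass, at any distance from criticality. No assumption about critical exponents, scaling, or the smoothness of the critical surface was needed.

We expect the order of the error to be optimal. In the effective theory, the lattice dispersion induces a sextic vertex of order $a^2$ \cite{OKUDA}, and closing four of its legs into two tadpoles gives a mass shift of order $a^2\ln^2a$. This is only a formal argument. We have not proved a matching lower bound, nor have we evaluated the constant $C_0$.

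Several extensions call for new ideas. Improved actions with negative couplings fall outside the correlation inequalities we used. So does the stationary state of a Langevin equation with a finite time step. In three dimensions the lattice tadpole grows as $1/a$, so the loss in Eq.~(\ref{poly}) becomes a power of the spacing, and the convergence of the critical point remains open there.

\end{document}
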